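\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Aut{\operatorname{Aut}}
\def\GL{\operatorname{GL}}
\def\YD{\operatorname{YD}}
\def\id{\operatorname{id}}

\title[Hopf algebras without points and without filtrations]{Hopf algebras without points and without filtrations as cocycle deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that families of cocycle deformations of the multiplication and of the comultiplication of a finite dimensional Hopf algebra can be combined into one family, whose generic member may have no non-trivial Hopf algebra filtration. In characteristic zero this gives infinitely many non-semisimple Hopf algebras of one fixed dimension such that neither they nor their duals have a non-trivial group-like element or a non-trivial filtration. In particular, non-semisimple biperfect Hopf algebras exist, which answers a question of Etingof, Gelaki, Guralnick and Saxl. Infinite families without filtrations already occur in dimension $32$ and in dimension $p^4$ for odd primes $p$. We also embed every finite dimensional Hopf algebra into one which, like its dual, is generated by its coradical.
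\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. The classification of non-semisimple finite dimensional Hopf algebras over $k$ has two usual starting points. One is a non-trivial point, that is a group-like element, of $H$ or of $H^*$. The other is a filtration, which presents $H$ as a lifting of a graded Hopf algebra. We show here that both can be missing at once, and that this happens in infinite families.

For pointed Hopf algebras with abelian group of points the lifting method is complete \cite{AS, An, AGI}. All liftings are cocycle deformations of the associated graded Hopf algebra. This was found by Masuoka \cite{Ma} in the first examples, by Grunenfelder and Mastnak \cite{GM} and Masuoka \cite{Ma2} for the class of \cite{AS}, and by Angiono and Garc\'ia Iglesias \cite{AGI} in general. For recent progress over non-abelian groups see \cite{AHV}. The infinite families of \cite{AS1, BDG, Ge}, which disproved Kaplansky's tenth conjecture, each consist of liftings of a single graded Hopf algebra. Dually, copointed Hopf algebras are obtained in \cite{GM} as co-liftings, by deforming the comultiplication.

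Andruskiewitsch and Cuadra \cite{AC} extended the lifting method to arbitrary Hopf algebras by means of the filtration which starts with the subalgebra generated by the coradical. This leaves the Hopf algebras that are generated by their coradical, about which little is known; see \cite{XH}. As for points, Etingof, Gelaki, Guralnick and Saxl \cite{EGGS} call $H$ \emph{biperfect} if $G(H)$ and $G(H^*)$ are both trivial. They obtained a non-trivial semisimple example from the Mathieu group $M_{24}$, and asked whether there is a non-semisimple one. To our knowledge this question has remained open.

Our main result, Theorem \ref{main}, gives infinitely many non-semisimple biperfect Hopf algebras of the same dimension, none of which has a non-trivial Hopf algebra filtration, be it ascending, descending or two-sided. If points are allowed, then infinite families without filtrations exist in dimension $32$ and in dimension $p^4$ for every odd prime $p$ (Theorem \ref{small}). Thus Kaplansky's conjecture remains false when each Hopf algebra is identified with all its associated graded Hopf algebras. Moreover, every finite dimensional Hopf algebra is a Hopf subalgebra of one which, like its dual, is generated by its coradical (Theorem \ref{embed}). So the case left over by the method of \cite{AC} contains all finite dimensional Hopf algebras as Hopf subalgebras.

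The families are obtained by combining the two deformation procedures of \cite{GM}. A cocycle for the comultiplication of $A$ need not remain one after the multiplication has been deformed. We show that it can be corrected, by transporting a coalgebra through the category of crossed modules. Liftings and co-liftings have degrees of opposite sign, and Luna's slice theorem turns this into the absence of filtrations.

The variety of Hopf algebra structures was used by \c{S}tefan \cite{St}, and its closed orbits were studied by Meir \cite{Me1, Me2}. Proposition \ref{closed} is a variant of Meir's result that Nichols algebras have closed orbits. The cocycles we start from are those of \cite{Ma, EG, GM}. Infinite families of non-pointed Hopf algebras with non-pointed duals are due to M\"uller \cite{Mu}, and to Andruskiewitsch and Garc\'ia \cite{AG}. The families of Theorem \ref{small} may well overlap with theirs; what is claimed as new there is the absence of filtrations. Each of our families is reached from a single Hopf algebra by two cocycle deformations. We do not decide whether there are only finitely many Hopf algebras of a given dimension up to repeated cocycle deformations of both kinds.

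Section 1 relates filtrations to closed orbits. In Section 2 the two deformations are combined, and a criterion for the absence of filtrations is proved. The biperfect families are constructed in Section 3 and the small examples in Section 4. The final section contains the embedding theorem.

\section{Filtrations and stable Hopf algebras}

We use the following facts about a finite dimensional Hopf algebra $H$ with antipode $S$. It is semisimple if and only if it is cosemisimple, if and only if $S^2=\id$, and otherwise $S^2$ has trace zero \cite{LR}. A semisimple Hopf algebra has only finitely many automorphisms \cite{Ra3}, and its category of crossed modules is semisimple. The category of left crossed (Yetter-Drinfel'd) $H$-modules is denoted by $\YD(H)$.

\subsection{The variety of Hopf algebras}
Let $W$ be a vector space of dimension $n$. The Hopf algebra structures $(m,\iota,\Delta,\ep,S)$ on $W$ form a closed subset $\mathcal H_n$ of the $\GL(W)$-module
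$$\mathbb V=\Hom(W\ot W,W)\oplus W\oplus\Hom(W,W\ot W)\oplus W^*\oplus\End(W).$$
The orbits in $\mathcal H_n$ are the isomorphism classes, and the stabilizer of $H$ is its group $\Aut(H)$ of Hopf algebra automorphisms. We call $H$ \emph{stable} if its orbit is closed and $\Aut(H)$ is finite. Transposition shows that $H$ is stable if and only if $H^*$ is.

A \emph{filtration} of $H$ is an increasing chain of subspaces $H^{(i)}$, $i\in\mathbf Z$, equal to $0$ for small $i$ and to $H$ for large $i$, which is respected by all five structure maps. Here $k$ is placed in degree zero. The filtration is \emph{trivial} if $H^{(-1)}=0$ and $H^{(0)}=H$. Liftings correspond to the case $H^{(-1)}=0$, and co-liftings to the case $H^{(0)}=H$.

Let $W=\bigoplus_i W_i$, and let $\lambda(t)\in\GL(W)$ act on $W_i$ by $t^{-i}$. Then $\lim_{t\to0}\lambda(t)\cdot H$ exists if and only if the spaces $\bigoplus_{j\le i}W_j$ form a filtration of $H$. In that case the limit is the associated graded Hopf algebra $\gr H$.

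\begin{Lemma}\label{nofilt}
A stable Hopf algebra $H$ has only the trivial filtration. In particular, $H$ and $H^*$ are generated by their coradicals.
\end{Lemma}

\begin{proof}
Since $\gr H$ lies in the closure of the orbit of $H$, it is isomorphic to $H$. A non-trivial grading would give infinitely many automorphisms. For the last assertion apply this to the standard filtrations \cite{AC} of $H$ and $H^*$, whose terms of degree zero are the subalgebras generated by the coradicals.
\end{proof}

\begin{Lemma}\label{open}
The non-semisimple biperfect Hopf algebras form an open subset of $\mathcal H_n$.
\end{Lemma}

\begin{proof}
Non-semisimplicity means that the trace of $S^2$ is different from $n$. The quotient of $H$ by its commutator ideal is a commutative Hopf algebra, hence reduced and of dimension $|G(H^*)|$. So $G(H^*)$ is trivial if and only if the map $a\ot b\ot c\ot d\mapsto a(bc-cb)d$ has rank at least $n-1$. This is an open condition, and the same argument applies to $H^*$.
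\end{proof}

\subsection{Bosonizations with closed orbit}
Let $L$ be a semisimple Hopf algebra, and let $V\in\YD(L)$ have a finite dimensional Nichols algebra $B(V)$. Consider the condition
\begin{itemize}
\item[$(*)$] the kernel of $T(V)\to B(V)$ is generated by a crossed submodule $M$ of primitive elements, and $B(M')$ is infinite dimensional for every non-zero quotient $M'$ of $M$.
\end{itemize}

\begin{Proposition}\label{closed}
Suppose that $V$ satisfies $(*)$ and is the direct sum of $\theta$ pairwise non-isomorphic simple crossed modules. Then $A=B(V)\#L$ has a closed orbit, and the identity component of $\Aut(A)$ is the torus $(k^\times)^\theta$ which rescales the summands of $V$.
\end{Proposition}

\begin{proof}
The coradical filtration of $A$ consists of the spaces $\bigoplus_{i\le j}A_i$, and the powers of the radical are the spaces $\bigoplus_{i\ge j}A_i$. Hence every automorphism is graded. The identity component acts trivially on $A_0=L$, since $\Aut(L)$ is finite. It therefore acts on $V$ by automorphisms of crossed modules, and it is determined by this action. This proves the second assertion.

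By the Hilbert-Mumford criterion \cite[Theorem 1.4]{Ke}, the closed orbit in the closure of the orbit of $A$ contains the limit of $A$ along some one-parameter subgroup. So it suffices to show that $\gr A\cong A$ for every filtration of $A$.

Every filtration of $L$ is trivial, because $\gr L$ satisfies $S^2=\id$ and so has a finite automorphism group. Apply this to the filtrations induced on $L$ as a Hopf subalgebra and as a quotient of $A$. It follows that the inclusion $L\to A$ and the projection $A\to L$ respect the filtrations, $L$ being trivially filtered. By \cite{Ra2} we get $\gr A\cong R\#L$ for a Hopf algebra $R$ in $\YD(L)$ with $\dim R=\dim B(V)$.

The spaces $V\cap A^{(i)}$ are crossed submodules of $V$, so $\gr V\cong V$ in $\YD(L)$. The formula $\Delta(v)=v\ot1+v_{-1}\ot v_0$ shows that $\gr V$ consists of primitive elements of $R$. We obtain a map of braided Hopf algebras $T(V)\to R$ which is injective on $V$.

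The image $M'$ of $M$ consists of primitive elements and generates a connected braided Hopf subalgebra of $R$. The graded Hopf algebra associated with the coradical filtration of this subalgebra contains $B(M')$. Hence $M'=0$ by $(*)$. The resulting map $B(V)\to R$ is injective on primitive elements. It is therefore injective, and bijective by dimension.
\end{proof}

\section{Simultaneous cocycle deformations}

\subsection{The two deformation procedures}
Let $A$ be a finite dimensional Hopf algebra. A \emph{cocycle} is a normalized convolution invertible map $\sigma\colon A\ot A\to k$ with
$$\sigma(x_1,y_1)\sigma(x_2y_2,z)=\sigma(y_1,z_1)\sigma(x,y_2z_2).$$
This identity says that the product $\sigma(x_1,y_1)x_2y_2$ is associative. The Hopf algebra $A_\sigma$ is the coalgebra $A$ with multiplication $\sigma*m*\sigma^{-1}$.

Dually, a \emph{twist} is an invertible $J\in A\ot A$ with $(\ep\ot1)J=1=(1\ot\ep)J$ and
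\begin{equation}\label{twist}
(\Delta\ot1)(J)\,(J\ot1)=(1\ot\Delta)(J)\,(1\ot J).
\end{equation}
The Hopf algebra $A^J$ is the algebra $A$ with comultiplication $J^{-1}\Delta(-)J$. An element $J$ is a twist if and only if $J^{-1}$ is a cocycle on $A^*$, and then $(A^J)^*=(A^*)_{J^{-1}}$.

By Majid and Oeckl \cite[Theorem 2.7]{MO} there is a monoidal equivalence
$$\Phi_\sigma\colon\YD(A)\to\YD(A_\sigma).$$
It keeps the underlying comodule and replaces the action by
$$h\cdot_\sigma x=\sigma(h_1,x_{-1})\,\sigma^{-1}((h_2x_0)_{-1},h_3)\,(h_2x_0)_0 .$$
The isomorphism $\Phi_\sigma(X\ot Y)\to\Phi_\sigma X\ot\Phi_\sigma Y$ is $x\ot y\mapsto\sigma^{-1}(x_{-1},y_{-1})x_0\ot y_0$.

Dually there is a monoidal equivalence $\Psi_J\colon\YD(A^J)\to\YD(A)$ which keeps the underlying module. The isomorphism $\Psi_J(X\ot Y)\to\Psi_JX\ot\Psi_JY$ is the action of $J$. The new coaction is a polynomial expression in $J$, $J^{-1}$ and the old structure maps.

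By a \emph{family} of cocycles $\sigma(s)$, $s\in k^a$, or of twists $J(t)$, $t\in k^b$, we mean one which depends polynomially on the parameters and has $\sigma(0)=\ep\ot\ep$, respectively $J(0)=1\ot1$.

\begin{Theorem}\label{both}
Let $\sigma(s)$ and $J(t)$ be families of cocycles and of twists of a finite dimensional Hopf algebra $A$. There are a Zariski open neighbourhood $U$ of $0$ in $k^{a+b}$ and twists $J(s,t)$ of $A_{\sigma(s)}$, regular in $(s,t)\in U$, with $J(s,0)=1\ot1$ and $J(0,t)=J(t)$. Thus
$$A(s,t)=(A_{\sigma(s)})^{J(s,t)}$$
defines a morphism $U\to\mathcal H_n$, $n=\dim A$, with $A(s,0)=A_{\sigma(s)}$ and $A(0,t)=A^{J(t)}$.
\end{Theorem}

\begin{proof}
Any Hopf algebra $H$ is a crossed $H$-module under left multiplication and the coaction $h\mapsto h_1S(h_3)\ot h_2$. With $\Delta$ and $\ep$ it is a coalgebra in $\YD(H)$. Hence
$$C=\Phi_{\sigma(s)}\Psi_{J(t)}(A^{J(t)})$$
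is a coalgebra in $\YD(A_{\sigma(s)})$, and in particular an $A_{\sigma(s)}$-module coalgebra. Its underlying space is $A$, its counit is $\ep$, and its structure maps are regular in $(s,t)$.

The module map $\phi\colon A_{\sigma(s)}\to C$, $\phi(h)=h\cdot1$, is the identity at $(0,0)$. So it is bijective on an open neighbourhood of that point. There we put
$$J(s,t)=(\phi\ot\phi)^{-1}\Delta_C(1).$$
Under $\phi$ the comultiplication of $C$ becomes $h\mapsto\Delta(h)J(s,t)$, and the counit becomes $\ep$. Coassociativity at $h=1$ is equation \eqref{twist} in $A_{\sigma(s)}$, and the counit axiom gives the normalization.

If $s=0$, then $\phi=\id$ and $\Delta_C(1)=J(t)$, so $J(0,t)=J(t)$. If $t=0$, then $1\in A$ is coinvariant and group-like, and the formula for the monoidal structure of $\Phi_{\sigma(s)}$ gives $\Delta_C(1)=1\ot1$. So $J(s,0)=1\ot1$. Finally, $J(s,t)$ is invertible on a smaller open neighbourhood $U$ of $0$. The antipode of $A(s,t)$ is regular on $U$, being the convolution inverse of the identity.
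\end{proof}

\subsection{A criterion for stability}
An automorphism $\lambda$ of $A$ acts on cocycles by $\lambda\cdot\sigma=\sigma\circ(\lambda^{-1}\ot\lambda^{-1})$ and on twists by $\lambda\cdot J=(\lambda\ot\lambda)J$. Let $T\subset\Aut(A)$ be a torus, and put $r=a+b$. We say that the two families have \emph{weights} $w_1,\dots,w_r$ if they are equivariant when $T$ acts on the $i$-th coordinate of $k^r$ through the character $w_i$. Write $A_{[i]}(z)$ for the deformation, of the multiplication or of the comultiplication, in which the $i$-th parameter is $z$ and all others are zero.

\begin{Theorem}\label{stable}
Let $A$ have a closed orbit, and let the identity component $T$ of $\Aut(A)$ be a non-trivial torus. Let $\sigma(s)$ and $J(t)$ be families with weights $w_1,\dots,w_r$, and assume that
\begin{enumerate}
\item the convex cone generated by the $w_i$ is the whole real character space of $T$;
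\item none of the Hopf algebras $A_{[i]}(1)$ is isomorphic to $A$.
\end{enumerate}
Then $A(u)$ is stable for all $u$ in a non-empty open subset $U'$ of $U$. Every non-empty open subset of $U'$ yields infinitely many isomorphism classes.
\end{Theorem}

\begin{proof}
Take $W=A$. The group $K=\Aut(A)$ is reductive, so there are $K$-stable decompositions
$$\End(W)=\operatorname{Lie}(T)\oplus\mathfrak m,\qquad \mathbb V=\mathfrak t\oplus N,$$
where $\mathfrak t$ is the tangent space to the orbit at $A$. Since that orbit is closed, Luna's slice theorem \cite{Lun} gives a $K$-stable affine open neighbourhood $Y$ of $A$ in $A+N$ with the following properties.
\begin{itemize}
\item The map $\GL(W)\times Y\to\mathbb V$ is open.
\item A point of $Y$ has the same stabilizer in $\GL(W)$ as in $K$.
\item If the $K$-orbit of a point is closed in $Y$, then its $\GL(W)$-orbit is closed in $\mathbb V$.
\end{itemize}

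The map $(\xi,\nu)\mapsto(1+\xi)\cdot(A+\nu)$ is defined near the origin of $\mathfrak m\times N$. It is $T$-equivariant, and its differential at the origin is bijective. Hence there are unique formal power series $\xi(u)$ and $\nu(u)$ in $u_1,\dots,u_r$, without constant term, such that
$$A(u)=(1+\xi(u))\cdot(A+\nu(u)).$$
Let $\nu_i(z)$ be the restriction of $\nu$ to the $i$-th axis. For $\lambda\in T$ we have $\lambda\cdot A_{[i]}(z)=A_{[i]}(w_i(\lambda)z)$, and uniqueness gives $\lambda\cdot\nu_i(z)=\nu_i(w_i(\lambda)z)$.

Suppose that $\nu_i=0$. Then every polynomial which vanishes on the orbit of $A$ vanishes at $A_{[i]}(z)$, identically in $z$. As the orbit is closed, this contradicts (2). So for some $m_i\ge1$ the coefficient of $z^{m_i}$ in $\nu_i$ is non-zero. It has weight $m_iw_i$.

Let $Y'$ be the open set of those $A+\nu\in Y$ for which $\nu$ has a non-zero component of weight $m_iw_i$ for every $i$. By (1), every non-trivial one-parameter subgroup of $T$ pairs negatively with some $w_i$. So a point of $Y'$ has no limit in $A+N$ along such a subgroup. By the Hilbert-Mumford criterion its $T$-orbit is closed and its stabilizer in $T$ is finite. The same holds for $K$, since $K/T$ is finite. Therefore all points of the open set $\GL(W)\cdot Y'$ have closed orbit and finite stabilizer.

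Over the field of fractions of $k[[u_1,\dots,u_r]]$ the point $A+\nu(u)$ lies in $Y'$. Hence the preimage $U'$ of $\GL(W)\cdot Y'$ in $U$ is not empty. This proves the first assertion.

If a non-empty open subset of $U'$ met only finitely many isomorphism classes, its image would lie in a finite union of closed orbits of stable Hopf algebras. By density so would the image of $U$. But $A=A(0)$ is not stable.
\end{proof}

\section{Hopf algebras without points}

\subsection{Exterior algebras}
Let $L$ be a semisimple Hopf algebra. Call $V\in\YD(L)$ \emph{odd} if its braiding is $c(v\ot w)=-w\ot v$. Then $B(V)=\Lambda(V)$, and the space $M$ of symmetric tensors in $V\ot V$ generates the relations. The braiding on any quotient $M'$ of $M$ is the flip, so $B(M')$ is a polynomial algebra and $(*)$ holds.

\begin{Lemma}\label{clifford}
Let $V$ be odd, and let $\beta\colon V\ot V\to k$ be a symmetric bilinear form which is $L$-linear but not $L$-colinear. Then $A=\Lambda(V)\#L$ has a family of cocycles $\sigma(s)$, $s\in k$, with $A_{\sigma(1)}\not\cong A$. It has weight $-2$ for the torus which rescales $V$.
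\end{Lemma}

\begin{proof}
For $v\in V$ let $i_v$ be the antiderivation of $\Lambda(V)$ with $i_v(w)=\beta(v,w)$. The formula $v\star x=v\wedge x+s\,i_v(x)$ identifies $\Lambda(V)$ with the Clifford algebra of $s\beta$. The product $\star$ is $L$-linear, because $\beta$ is.

Since $\Delta i_v=(i_v\ot1)\Delta$, the braided comultiplication $x\mapsto x^1\ot x^2$ is a map of superalgebras $(\Lambda(V),\star)\to(\Lambda(V),\star)\ot\Lambda(V)$. The braiding of $\Lambda(V)$ is the usual sign rule, so applying $\ep\ot1$ gives
$$x\star y=\ep\big(x^1\star((x^2)_{-1}\cdot y^1)\big)\,(x^2)_0\wedge y^2 .$$
Define
$$\sigma(s)(x\#h,y\#h')=\ep(x\star(h\cdot y))\,\ep(h').$$
The preceding formula says that the product $\sigma(s)(a_1,b_1)a_2b_2$ on $A$ is that of the smash product $(\Lambda(V),\star)\#L$, which is associative. The restriction of $\sigma(s)$ to $A_i\ot A_j$ is zero for $i\ne j$, is a multiple of $s^i$ for $i=j$, and is $\ep\ot\ep$ for $i=j=0$. So $\sigma(s)$ is a family of cocycles of weight $-2$.

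In $A'=A_{\sigma(1)}$ products with elements of $L$ are unchanged, while for $v,w\in V$
$$v\cdot w=vw+\beta(v,w)-v_{-1}w_{-1}\beta(v_0,w_0).$$
The form $\beta$ vanishes on the subcomodule of skew tensors, so it is not colinear on $M$. Hence some element of $M$ has a non-zero product in $L\subset A'$.

From $\Delta(v)=v\ot1+v_{-1}\ot v_0$ we get in $A'$
$$S(v)=-S(v_{-1})v_0,\qquad S^2(v)=S(v_{-1})\,v_0\,S^2(v_{-2}).$$
Thus $S^2(v)$ is the result of letting $S(v_{-1})$ act on $v_0$. Let $(t_{ij})$ be the matrix of the coaction in a basis of $V$. Since $V$ is odd, $t_{ij}$ acts on $V$ as $-\delta_{ij}$. The same then holds for the entries $S(t_{ij})$ of the inverse matrix, so $S^2(v)=-v$.

If $A'$ were isomorphic to $A$, there would be a Hopf algebra map from $A'$ to a semisimple Hopf algebra which is injective on the coradical $L$. It would vanish on $V$, since $S^2=\id$ in the target. It would then vanish on a non-zero element of $L$, a contradiction.
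\end{proof}

\begin{Proposition}\label{reduce}
Let $L$ be semisimple and biperfect, and let $V\in\YD(L)$ be simple and odd. Suppose that there are
\begin{enumerate}
\item a symmetric bilinear form $\beta$ on $V$ which is $L$-linear but not $L$-colinear;
\item a symmetric tensor $\beta'\in V\ot V$ which is $L$-coinvariant but not $L$-invariant.
\end{enumerate}
Then, for $A=\Lambda(V)\#L$, there are infinitely many pairwise non-isomorphic Hopf algebras $(A_\sigma)^J$ which are stable, biperfect and not semisimple.
\end{Proposition}

\begin{proof}
The coradical of $A$ and its quotient by the radical are both $L$. So $A$ is biperfect and not semisimple. By Proposition \ref{closed} its orbit is closed and $T=k^\times$.

Lemma \ref{clifford} gives a family of cocycles of weight $-2$. The dual of $A$ is $\Lambda(V^*)\#L^*$, where $V^*$ carries the transposed structures and is again odd. The tensor $\beta'$ is a symmetric form on $V^*$ which is $L^*$-linear but not $L^*$-colinear. Applied to $A^*$, the lemma gives a family of twists of $A$ of weight $2$ with $A^{J(1)}\not\cong A$.

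Now Theorem \ref{stable} applies. By Lemma \ref{open}, the $u\in U$ for which $A(u)$ is biperfect and not semisimple form an open set containing $0$. This set meets $U'$, since $U$ is irreducible.
\end{proof}

\subsection{Crossed modules over bicrossed products}
Let $G=PQ$ be a finite group with subgroups $P$ and $Q$ such that $P\cap Q=1$. Write $qp=(q\triangleright p)(q\triangleleft p)$ with $q\triangleright p\in P$ and $q\triangleleft p\in Q$. The bicrossed product $L=k^Q\#kP$ is the semisimple Hopf algebra with basis $e_qp$ and
$$(e_qp)(e_{q'}p')=\delta_{q\triangleleft p,\,q'}\,e_qpp',\qquad
\Delta(e_qp)=\sum_{q'q''=q}e_{q'}(q''\triangleright p)\ot e_{q''}p .$$
A character of $L$ is given by a character of $P$ together with an element of $Q$ fixed under $\triangleleft$, that is, one which normalizes $P$. The characters of $L^*$ are described symmetrically. Hence $L$ is biperfect if $P$ and $Q$ are perfect and self-normalizing, as observed in \cite{EGGS}.

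The next lemma is an explicit special case of the equivalence between $\YD(kG)$ and $\YD(L)$ from \cite{BGM}.

\begin{Lemma}\label{transfer}
Let $\Gamma\subset P$ be a normal subgroup of $G$, and let $V=\bigoplus_{b\in\Gamma}V_b$ be a crossed $kG$-module supported on $\Gamma$. Then
$$e_qp\cdot v=\delta_{q,1}\,pv,\qquad
\delta(v)=\sum_{q\in Q}e_q(q^{-1}bq)\ot q^{-1}v\qquad(v\in V_b)$$
make $V$ a crossed $L$-module, with the same braiding and the same crossed submodules. The construction is compatible with tensor products.
\end{Lemma}

\begin{proof}
The action comes from the Hopf algebra map $L\to kP$, $e_qp\mapsto\delta_{q,1}p$. For $b\in\Gamma$ we have $q\triangleright b=qbq^{-1}$ and $q\triangleleft b=q$. This shows that $\delta$ is a coaction, compatible with tensor products.

Let $h=e_qp$ and $v\in V_b$, and write $qp=p'q'$ with $p'\in P$ and $q'\in Q$. Then
\begin{align*}
h_1v_{-1}\ot h_2\cdot v_0&=e_q\,(pq'^{-1}bq')\ot pq'^{-1}v,\\
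(h_1\cdot v)_{-1}h_2\ot(h_1\cdot v)_0&=e_q\,(q^{-1}p'bp'^{-1}qp)\ot q^{-1}p'v .
\end{align*}
These agree, because $q^{-1}p'=pq'^{-1}$. The braiding sends $v\ot w$ to $v_{-1}\cdot w\ot v_0=bw\ot v$. Finally, a subspace is an $L$-submodule if and only if it is $P$-stable, and an $L$-subcomodule if and only if it is graded and $Q$-stable.
\end{proof}

\subsection{The main theorem}
The obvious odd crossed modules are supported on a central involution. That is not possible here, since a central element normalizes both $P$ and $Q$. We use instead a central composition factor of order two inside an abelian normal subgroup.

\begin{Theorem}\label{main}
Let $n=2^{489599689}\,|M_{24}|^2$. There are infinitely many pairwise non-isomorphic, non-semisimple Hopf algebras $H$ of dimension $n$ such that:
\begin{enumerate}
\item $H$ and $H^*$ have no group-like element other than $1$, and no non-zero skew-primitive element;
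\item $H$ and $H^*$ have no non-trivial filtration, are generated by their coradicals, and have finite automorphism groups.
\end{enumerate}
They are all of the form $(A_\sigma)^J$ for one Hopf algebra $A$.
\end{Theorem}

\begin{proof}
By \cite{EGGS} the group $G_0=M_{24}$ has an exact factorization $G_0=F_1F_2$ into perfect self-normalizing subgroups. Here $F_1\cong PSL_2(23)$ has order $6072$, and $F_2\cong(\mathbf Z/2)^4\rtimes A_7$ has order $40320$.

\emph{The group.} Put $X=G_0/F_1$ and $Y=G_0/F_2$, with base points $x_0$ and $y_0$. Then $F_2$ acts simply transitively on $X$, and $F_1$ does so on $Y$. Let $\mathbf F$ be the field with two elements, and let $\Sigma_X\in\mathbf FX$ and $\Sigma_Y\in\mathbf FY$ be the sums of all points. Let
$$U_1=\mathbf FX/\mathbf F\Sigma_X,\qquad U_2=\Big\{u\in\mathbf FY\ \Big|\ \sum_yu(y)=0\Big\}.$$
Since $|X|$ and $|Y|$ are even, the sum of the coordinates is a well defined $G_0$-invariant functional $u\mapsto|u|$ on $U_1$, and $\Sigma_Y\in U_2$.

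The $F_2$-invariants of $U_1$ embed in $H^1(F_2,\mathbf F)$, which is zero because $F_2$ is perfect. As an $F_1$-module $U_2$ is the augmentation ideal $I$ of $\mathbf FF_1$. So its $F_1$-coinvariants are $I/I^2\cong H_1(F_1,\mathbf F)=0$.

Let $\Gamma=U_1\ot_{\mathbf F}U_2$, a module for $G_0\times G_0$, and put
$$G=\Gamma\rtimes(G_0\times G_0),\qquad P=\Gamma\rtimes(F_1\times F_1),\qquad Q=F_2\times F_2 .$$
Then $G=PQ$ and $P\cap Q=1$. The group $Q$ is perfect. So is $P$, because the $(F_1\times F_1)$-coinvariants of $\Gamma$ vanish. The group $P$ is self-normalizing, as the preimage of a self-normalizing subgroup. The normalizer of $Q$ lies in $\Gamma Q$. An element of $\Gamma$ which normalizes $Q$ centralizes it, and $\Gamma^Q=0$. So $Q$ is self-normalizing too, and $L=k^Q\#kP$ is biperfect.

\emph{The crossed module.} For $x\in X$ let $b_x=\bar x\ot\Sigma_Y\in\Gamma$. For $y\in Y$ let $\psi_y$ be the character of $\Gamma$ with
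$$\psi_y(u\ot u')=(-1)^{|u|\,u'(y)} .$$
The $b_x$ are pairwise distinct, and so are the $\psi_y$, since $|X|,|Y|>2$. Moreover $\psi_y(b_x)=-1$ for all $x$ and $y$. An element $(g,g')\in G_0\times G_0$ sends $b_x$ to $b_{gx}$ and $\psi_y$ to $\psi_{g'y}$.

We therefore get a crossed $kG$-module $V$ with basis $v_{x,y}$, $(x,y)\in X\times Y$, by setting
$$\deg v_{x,y}=b_x,\qquad \gamma v_{x,y}=\psi_y(\gamma)v_{x,y}\quad(\gamma\in\Gamma),\qquad (g,g')v_{x,y}=v_{gx,g'y}.$$
It is simple, because the pairs $(b_x,\psi_y)$ are distinct and are permuted transitively. Every $b_x$ acts on it as $-1$. By Lemma \ref{transfer}, $V$ is a simple odd crossed $L$-module.

\emph{The two tensors.} Each $v_{x,y}\ot v_{x,y}$ has trivial degree and is fixed by $\Gamma$. On the span of these vectors $L$ acts through $P$, and it coacts by $z\mapsto\sum_qe_q\ot q^{-1}z$.

Let $\beta$ take the value $1$ on the pairs $(v_{x_0,y},v_{x_0,y})$, $y\in Y$, and the value $0$ on all other pairs of basis vectors. It is $P$-invariant, hence $L$-linear. It is not colinear, since $F_2$ moves $x_0$. The tensor
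$$\beta'=\sum_{x\in X}v_{x,y_0}\ot v_{x,y_0}$$
is $Q$-invariant, hence $L$-coinvariant. It is not $L$-invariant, since $F_1$ moves $y_0$.

Proposition \ref{reduce} now gives infinitely many stable, biperfect, non-semisimple Hopf algebras of dimension
$$2^{\dim V}|G|=2^{6072\cdot40320+6071\cdot40319}\,|G_0|^2=n .$$
In the absence of non-trivial points a skew-primitive element is primitive, hence zero. This gives (1), and (2) follows from stability and Lemma \ref{nofilt}.
\end{proof}

The graded Hopf algebra $A=\Lambda(V)\#L$ by itself already answers the question of \cite{EGGS}. By Radford's formula for $S^4$ \cite{Ra1}, all these Hopf algebras have an antipode of order four. No attempt has been made to minimize $n$.

\section{Examples of small dimension}

\subsection{Liftings of quantum planes}
Let $p$ be a prime and $G$ a finite abelian group. Let $V=kx_1\oplus kx_2$, where $x_i$ has degree $g_i$ and character $\chi_i$. Assume that $\chi_i(g_i)$ has order $p$ and that $\chi_1(g_2)\chi_2(g_1)=1$. Then $B(V)$ is defined by the primitive elements $x_1^p$, $x_2^p$ and $[x_1,x_2]=x_1x_2-\chi_2(g_1)x_2x_1$. We recall two families of cocycles on $A=B(V)\#kG$; see \cite{Ma, GM}.

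If $\chi_1^p=\chi_2^p=\ep$, replace the first two relations of $A$ by $x_i^p=s_i$. If $\chi_1\chi_2=\ep$, replace instead the third relation by $[x_1,x_2]=t$. In either case the new algebra still has the basis $x_1^ix_2^jh$, where $0\le i,j<p$ and $h\in G$. It is a right $A$-comodule algebra under $x_i\mapsto x_i\ot1+g_i\ot x_i$ and $h\mapsto h\ot h$, and the identification of its basis with that of $A$ is colinear.

So the new product is $\sigma(a_1,b_1)a_2b_2$ for a cocycle $\sigma$. This cocycle is polynomial in the parameters and equivariant under rescaling of the $x_i$. The Hopf algebra $A_\sigma$ is the lifting with
$$x_i^p=s_i(1-g_i^p),\qquad\text{respectively}\qquad [x_1,x_2]=t(1-g_1g_2).$$
A character of $A_\sigma$ vanishes on $x_1$ and $x_2$, since $\chi_i\ne\ep$. So if one of the right hand sides is non-zero, then $A_\sigma$ has fewer than $|G|$ characters and is not isomorphic to $A$.

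\subsection{Families without filtrations}

\begin{Theorem}\label{small}
In dimension $32$, and in dimension $p^4$ for every odd prime $p$, there are infinitely many pairwise non-isomorphic, non-semisimple, stable Hopf algebras. None of them has a non-trivial filtration.
\end{Theorem}

\begin{proof}
Let $q$ be a primitive $p$-th root of unity. For odd $p$ let $G=\langle g\rangle$ be cyclic of order $p^2$, and define $\chi_1=\chi_2$ by $\chi_i(g)=q$. For $p=2$ let $G=\langle g\rangle\times\langle h\rangle\cong\mathbf Z/4\times\mathbf Z/2$, with $\chi_i(g)=-1$ and $\chi_i(h)=(-1)^i$. Put $g_1=g$ and $g_2=g^{-1}$. In both cases $V$ is a quantum plane as above, $A$ has the required dimension, and
$$\chi_i^p=\ep,\qquad g_i^p\ne1,\qquad g_1g_2=1,\qquad\chi_1\chi_2\ne\ep .$$

Each of the three defining relations of $B(V)$ has trivial character or trivial degree, and therefore trivial self-braiding. Hence $(*)$ holds. The two summands of $V$ are not isomorphic, since $g^2\ne1$. By Proposition \ref{closed} the orbit of $A$ is closed and $T=(k^\times)^2$.

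The first family above gives cocycles $\sigma(s_1,s_2)$ on $A$, of weights $(-p,0)$ and $(0,-p)$. The dual $A^*$ is the bosonization of a quantum plane over $\widehat G$, with degrees $\chi_i$ and characters $g_i$. Since $g_1g_2=1$, the second family is defined on $A^*$. It gives twists $J(t)$ of $A$ of weight $(1,1)$.

The three weights generate $\mathbf R^2$ as a convex cone. None of the three deformations along the axes is isomorphic to $A$, because $g_i^p\ne1$ and $\chi_1\chi_2\ne\ep$. So Theorem \ref{stable} and Lemma \ref{nofilt} apply. The trace of $S^2$ takes at most two values and is therefore constant on $U$. It is zero at $A$, so no member of the family is semisimple.
\end{proof}

\section{Hopf algebras generated by the coradical}

A deformation of the comultiplication also shows that generation by the coradical, even on both sides, imposes no condition on Hopf subalgebras. The first lemma is a form of Lu's description of the Heisenberg double \cite{Lu}.

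\begin{Lemma}\label{heis}
Let $D$ be the Drinfel'd double of a finite dimensional Hopf algebra, with canonical $R$-matrix $R$. Each of the comultiplications $x\mapsto R\Delta(x)$ and $x\mapsto\Delta(x)R^{-1}$ makes $D$ a simple coalgebra.
\end{Lemma}

\begin{proof}
There are Hopf subalgebras $D_\pm$ such that multiplication $D_+\ot D_-\to D$ is bijective and $R=R^1\ot R^2\in D_+\ot D_-$. The map $\varphi\mapsto\hat\varphi=\varphi(R^1)R^2$ is an algebra isomorphism $D_+^*\to D_-$ which reverses the comultiplication. For $a\in D_+$ and $b\in D_-$ we have
$$R\Delta(ab)=a_2R^1b_1\ot a_1R^2b_2 .$$
So the dual algebra is $D_+^*\ot D_-^*$ with the product
$$(\varphi\ot f)(\varphi'\ot f')=\varphi'\varphi_1\ot f\,(f'\leftharpoonup\widehat{\varphi_2}),$$
where $(f\leftharpoonup b)(b')=f(bb')$. It acts on $D_-^*$ by $(\varphi\ot f)\cdot f''=f\,(f''\leftharpoonup\hat\varphi)$. This is the standard representation of the Heisenberg double, an isomorphism onto $\End(D_-^*)$ \cite[Section 9.4]{Mo}. For the second comultiplication apply the same argument to $D^{op}$ with the $R$-matrix $R^{-1}=(S\ot1)R$.
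\end{proof}

\begin{Theorem}\label{embed}
Every finite dimensional Hopf algebra $H$ is a Hopf subalgebra of a finite dimensional Hopf algebra $E$ such that $E$ is generated by one simple subcoalgebra and $E^*$ is generated by its coradical.
\end{Theorem}

\begin{proof}
The antipode of $H$ has finite order \cite{Ra1}. Let $H'$ be the smash product of $H$ with the cyclic group generated by $S^2$. In $H'$ the square of the antipode is conjugation by a point. Hence the modules over the double $D=D(H')$ form a pivotal factorizable finite tensor category. Gainutdinov and Runkel \cite{GR} proved that in characteristic zero every such category contains a simple projective object. Let $X$ be a simple projective $D$-module.

Form the Hopf algebra $(D\ot D)\#k\langle u\rangle$, where the point $u$ has order two and interchanges the two factors. Let $E$ be its deformation by the twist $R^{-1}$ of the second factor $D$. The first factor keeps its comultiplication, so $H\subset D\subset E$ are Hopf subalgebras.

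Conjugation by $u$ moves the twist to the first factor. Thus $(D\ot D)u$ is a subcoalgebra of $E$, isomorphic to the tensor product of the two coalgebras in Lemma \ref{heis}. It is therefore simple, and it generates $E$.

Let $u$ act on $Z=X\ot X$ by the flip. Then $Z$ is a simple $E$-module. It is projective, because its restriction to $D\ot D$ is projective and $2$ is invertible. The $E$-module $E\ot Z$ is free, hence faithful. It is the direct sum of the modules $Z'\ot Z$, where $Z'$ runs through the composition factors of $E$, since each of these modules is projective. So $E^*$ is spanned by products of two matrix coefficients of simple $E$-modules, and these coefficients lie in the coradical of $E^*$.
\end{proof}

The term of degree zero of an ascending filtration is a Hopf subalgebra containing the coradical. So $E$ is neither a lifting nor a co-lifting of a non-trivially $\mathbf N$-graded Hopf algebra. Unlike the Hopf algebras of Theorems \ref{main} and \ref{small}, it may still have two-sided filtrations.

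\end{document}
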